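\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\vskip 0.1in\noindent{\bf #1}\vskip 0.1in}

\begin{document}

\begin{center}
{\Large\bf The Threshold For Cold Nuclear Matter\\[2mm] In Holographic QCD}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the critical baryon chemical potential of the two-flavor Sakai-Sugimoto model through next-to-leading order in the large $\lambda$ expansion of its Yang-Mills-Chern-Simons action. The main step is a sharp inequality for $SU(2)$ instantons of arbitrary charge $k$: the Coulomb energy of the instanton density, multiplied by its second moment along any one direction, is at least $2k^2/5$. It implies that every multi-instanton, however strongly its constituents overlap, has more energy than the same number of isolated baryons. Hence $\mu_c=N_cM_{KK}(\lambda/27\pi+\sqrt{2/15}+\dots)$, and the binding energy of order $\lambda^0$ proposed by Rozali, Shieh, Van Raamsdonk and Wu is zero. For the unexpanded action we prove the same bound, and find the equation of state above threshold, for all matter whose dense clusters have bounded baryon number. With no assumption on the clusters, we prove that the correction to the leading value of $\mu_c$ is positive and of order $\lambda^0$, and that the threshold density is at most of order $\lambda$.
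\end{abstract}

\section{Introduction and Summary}

\head{The onset of nuclear matter}
At zero temperature, the ground state of QCD stays empty until the baryon chemical potential reaches the lowest energy per baryon of any state of matter. This value $\mu_c$ lies about 16 MeV below the nucleon mass. Computing it requires control over states with arbitrarily many baryons, which is difficult even in models where a single baryon is well understood.

The Sakai-Sugimoto model \cite{ss} is such a model. Its baryons are instantons of the gauge field on a stack of D8-branes. For two flavors and large 't Hooft coupling $\lambda$, they have a size of order $\lambda^{-1/2}$ and a mass \cite{hata}
\be
\label{mass}
M_B=M_0\Big(1+\frac{c'}{\lambda}+\dots\Big),\qquad M_0=\frac{\lambda N_c}{27\pi},\qquad c'=27\pi\sqrt{\frac{2}{15}}\;.
\ee
We set $M_{KK}=1$ throughout.

\head{The homogeneous approximation}
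Rozali, Shieh, Van Raamsdonk and Wu \cite{rsvw} argued that nuclear matter in this model must be inhomogeneous, and approximated it by a homogeneous gauge field with a discontinuity. Numerically, they found a transition at
\[
\mu_c=M_0\Big(1+\frac{c}{\lambda}+\dots\Big)
\]
to matter of density $n_B\propto\lambda^{3/2}$, at which neighboring instantons overlap. The binding energy per nucleon is then $N_c(c'-c)/27\pi$, independent of $\lambda$. They could not compute $c$ reliably, but observed that $c'-c$ of order one would give the order of magnitude seen in QCD.

\head{The many-instanton problem}
To find $c$ without this approximation, one must minimize the order $\lambda^0$ energy per baryon over all self-dual gauge fields of all charges. In suitable units, this energy is $\cZ+\cC$, where
\be
\label{ZC}
\cZ=\int d^4x\;x_4^2\,I(x),\qquad \cC=\int d^4x\,d^4x'\;\frac{I(x)I(x')}{|x-x'|^2}\;.
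\ee
Here $I$ is the instanton density and $x_4$ is the radial direction.

Well separated instantons are known to repel \cite{hss,ks13}. However, for the most favorable orientation, their slight overlap already cancels four fifths of the Coulomb repulsion. This leaves open whether a cluster of strongly overlapping instantons, like the matter of \cite{rsvw}, can be bound.

\head{An inequality for instantons}
Our main result excludes this for every baryon number. {\it Every $SU(2)$ instanton of charge $k$ on $\mathbb{R}^4$ obeys}
\be
\label{main}
\cZ\,\cC\;\ge\;\frac25\,k^2,\qquad\qquad \cZ+\cC\;\ge\;\sqrt{\frac85}\;k+\frac15\,V\;.
\ee
Here $V$ is the Coulomb interaction energy, direct minus exchange, of the $k$ Dirac zero modes. It vanishes for $k=1$ and is strictly positive otherwise. A single baryon saturates both inequalities.

\head{Results for nuclear matter}
It follows that, in the large $\lambda$ expansion,
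\be
\label{result}
c=c',\qquad\qquad \mu_c=\frac{\lambda N_c}{27\pi}+\sqrt{\frac{2}{15}}\,N_c+\dots
\ee
The coefficient of the binding energy proposed in \cite{rsvw} therefore vanishes.

We also study the unexpanded energy functional, allowing fields that are not self-dual and matter of infinite extent. With no further assumption, we show that $\mu_c-M_0$ is positive and of order $\lambda^0$, and that matter near threshold has $n_B=O(\lambda)$. The threshold density $\lambda^{3/2}$ is thus excluded.

The sharp bound extends to all matter with {\it bounded clusters}, a condition defined in section 5. It covers any nucleus of fixed baryon number and any crystal of fixed type, at any lattice spacing that can compete near threshold. In this class, the least energy per baryon at densities of order $\lambda$ is
\be
\label{eos}
\frac{E}{B}=M_B+\frac{27\pi^4N_c}{4\lambda}\,n_B+o(1)\;.
\ee

\head{What is not shown}
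Our results are classical and concern the Yang-Mills-Chern-Simons action. Born-Infeld terms without derivatives cancel on self-dual fields at this order \cite{hata,ks10}. Corrections with derivatives of the field strength may matter, and we do not include them.

The expansion (\ref{result}) takes $\lambda\to\infty$ before the baryon number, as is customary \cite{ks13}. In the opposite order, we prove the sharp constant only for bounded clusters. An infinite chain of overlapping instantons, for example, is covered only by the weaker bounds. We also do not compute the binding energy at order $1/\lambda$.

\head{Outline}
Section 2 sets up the energy functional, and section 3 collects the facts we need about instantons. Section 4 proves (\ref{main}). Section 5 applies it to nuclear matter, using estimates proved in two appendices.

\head{Related Work}
The closest earlier result is that of Kaplunovsky and Sonnenschein \cite{ks13}, who expanded (\ref{ZC}) for any number of instantons to first order in (size/separation)$^2$. Their two-body force underlies the crystals of \cite{jks}. Two-instanton configurations were studied in \cite{hss,kz}, and special chains in \cite{kms}.

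The expectation that binding is weak at large $\lambda$ comes from such two-body calculations \cite{ks10,bbgk}. In particular, \cite{bbgk} found nuclei bound by an energy of order $N_c/\lambda$ at separations of order one, and \cite{bgmr} recently built nuclear matter from the same potential. These works assume that the cores stay apart. We are not aware of an earlier sharp bound valid on the whole moduli space.

The homogeneous approximation remains in wide use; see \cite{lsw} and the review \cite{review}. A binding energy has also been estimated in a quantum matrix model at $N_c=3$ \cite{hm}, to which our classical bounds do not apply.

\section{The Sakai-Sugimoto model}

\subsection{D8-brane action}

We take two massless flavors and antipodal D8-branes. The action for the $U(2)$ gauge field is \cite{ss,hata}
\[
S=-\kappa\int d^4x\,dz\;\tr\Big[\tfrac12(1+z^2)^{-1/3}F_{\mu\nu}^2+(1+z^2)F_{\mu z}^2\Big]+\frac{N_c}{24\pi^2}\int\omega_5\;,
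\]
with $8\pi^2\kappa=M_0$. As in \cite{hata,rsvw}, we consider static configurations made of a spatial $SU(2)$ gauge field and an abelian electrostatic potential. We impose no symmetry on them.

It is convenient to define a radial coordinate $\sigma$ and a weight $W$ by
\[
d\sigma=(1+z^2)^{-2/3}dz,\qquad W=(1+z^2)^{1/3}\;.
\]
Space is then a flat slab $|\sigma|<\sigma_0$. From now on, Greek indices label its four directions. Since $dW/d\sigma=2z/3$ and $|z|\ge|\sigma|$, we have
\be
\label{W}
W\ge1+\frac{\sigma^2}{3},\qquad W=1+\frac{\sigma^2}{3}+O(\sigma^4),\qquad\int_0^{\sigma_0}\frac{d\sigma}{W}=\frac\pi2\;.
\ee
The Yang-Mills and instanton densities are
\[
e=\frac{1}{16\pi^2}\tr F_{\mu\nu}^2,\qquad I=\frac{1}{32\pi^2}\epsilon_{\mu\nu\alpha\beta}\,\tr F_{\mu\nu}F_{\alpha\beta}\;.
\]
They obey $e\ge|I|$, and $e-I$ is proportional to the square of the anti-self-dual part $F^-$. The baryon number is $B=\int I$.

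The Chern-Simons term makes $I$ a source for the electrostatic potential. Normalizing the potential so that
\be
\label{gauss}
-\partial_\mu(W\partial_\mu\phi)=4\pi^2I,\qquad\phi(\pm\sigma_0)=0,
\ee
we obtain the energy
\be
\label{energy}
E=M_0\int We+\frac{N_c^2}{16\pi^2M_0}\int W(\partial\phi)^2\;.
\ee

\subsection{Chemical potential for baryon charge}

A configuration is preferred to the vacuum when $E-\mu B<0$. Thus
\[
\mu_c=\inf_{B>0}\;E/B\;.
\]
We allow both localized configurations and configurations that are periodic in the three field theory directions, with an arbitrary unit cell. In the second case, integrals are taken over one cell.

\subsection{Large $\lambda$}

We now measure lengths in units of $\ell$, where $\ell^2=\sqrt3N_c/2M_0\propto1/\lambda$, so that $\sigma=\ell x_4$. Without any approximation, (\ref{energy}) becomes
\be
\label{X}
E=M_0B+\frac{N_c}{2\sqrt3}\,\cX,\qquad
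\cX=\int d^4x\Big[\frac{3}{\ell^2}(e-I)+\frac{3(W-1)}{\ell^2}\,e+\frac{W(\partial\phi)^2}{4\pi^2}\Big].
\ee
All three terms are non-negative, and by (\ref{W}) the second is at least $x_4^2e$.

As $\ell\to0$, the first term forces the field to be self-dual, and the other two become $\cZ+\cC$. This is the usual order $\lambda^0$ energy \cite{hata,ks13}. We work with it in sections 3 and 4, and return to (\ref{X}) in section 5.

\section{Baryons}

\subsection{Baryon mass}

A single instanton of size $\rho$ centered at $x_4=Z$ has
\be
\label{one}
\cZ=Z^2+\frac{\rho^2}{2},\qquad\cC=\frac{4}{5\rho^2}\;.
\ee
The sum is smallest at $Z=0$ and $\rho^2=\beta$, where it equals
\[
\beta\equiv\sqrt{8/5}\;.
\]
Since $\beta/2\sqrt3=\sqrt{2/15}$, this reproduces (\ref{mass}).

\subsection{Many baryons}

All instantons of charge $k$ are given by the ADHM construction \cite{adhm}. The formulas in this subsection are standard; see \cite{osborn,dhkm}.

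Let $\tau_\mu$ be the unit quaternions, with $\tau_4=1$. For a matrix of quaternions, $\re$ and a bar will act entry by entry. The data are a row $\Lambda$ of $k$ quaternions and four real symmetric $k\times k$ matrices $X_\mu$. We set
\[
y_\mu=x_\mu-X_\mu,\qquad y=\tau_\mu y_\mu,\qquad\Delta=\begin{pmatrix}\Lambda\\y\end{pmatrix},
\]
and require that $\Delta^\dagger\Delta$ be real and invertible for all $x$. Its inverse is the positive matrix
\[
f=(y_\mu y_\mu+Q)^{-1},\qquad Q=\re\Lambda^\dagger\Lambda\;.
\]
For one instanton, $Q=\rho^2$.

The gauge field is $v^\dagger\partial_\mu v$, where $v$ is a unit vector annihilated by $\Delta^\dagger$. We call its first entry $v_0$ and the column of its remaining $k$ entries $w$. The completeness relation $vv^\dagger=1-\Delta f\Delta^\dagger$ reads
\be
\label{complete}
|v_0|^2=1-\tr Qf,\qquad v_0w^\dagger=-\Lambda fy^\dagger,\qquad ww^\dagger=1-yfy^\dagger\;.
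\ee
In particular, the matrix
\[
t\equiv\re ww^\dagger=1-y_\mu fy_\mu
\]
is non-negative. It has rank at most four, since $w$ consists of four real vectors.

With $D_\mu w=\partial_\mu w-w\,v^\dagger\partial_\mu v$, the derivatives are
\be
\label{derivs}
\partial_\mu f=-2fy_\mu f,\qquad D_\mu w=-yf\bar\tau_\mu w\;.
\ee
At large $r=|x|$, we have $f=r^{-2}+O(r^{-3})$ and $w=O(r^{-1})$. This makes all surface terms dropped in section 4 vanish.

Differentiating $f$ once more gives
\be
\label{N}
-\partial^2f=4\pi^2N,\qquad N=\frac{2}{\pi^2}ftf\ge0,\qquad\int N=1\;.
\ee
The entries of $N$ are the products $\psi_i^\dagger\psi_j$ of the normalized Dirac zero modes, and $f$ is their Coulomb potential.

Finally, Osborn's formula states that
\be
\label{osb}
I=-\frac{1}{16\pi^2}\,\partial^2\partial^2\log\det f^{-1}\;.
\ee
The potential of $I$ is therefore
\be
\label{phi}
\phi=\tfrac14\partial^2\log\det f^{-1}=2\,\tr f-\tr fy_\mu fy_\mu=\tr f+\tr ft\;.
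\ee

\subsection{Gravitational energy}

By (\ref{osb}), $\cZ$ is a surface term. It depends linearly on the expansion
\[
\log\det f^{-1}=k\log r^2+\frac{\tr(X_\mu X_\mu+Q-2x\cdot X)}{r^2}-\frac{2\,\tr(x\cdot X)^2}{r^4}+O(r^{-3})\;.
\]
So it is a linear combination of $k$, $\tr X_\mu$, $\tr X_\mu X_\nu$ and $\tr Q$, with coefficients independent of $k$. These are fixed by (\ref{one}), and we recover the known result \cite{ks13,kms}
\be
\label{Z}
\cZ=\tr X_4^2+\tfrac12\tr Q\;.
\ee

\section{A lower bound for the Coulomb energy}

In view of (\ref{Z}), we need a lower bound on $\cC$ in terms of $\tr Q$. We first bound a certain Coulomb energy of the zero modes, and then compare it with $\cC$. At no point do we solve the ADHM constraints.

\subsection{Zero modes}

For constant real symmetric matrices $S$ and $S'$, define
\[
G(S,S')=\int\frac{d^4x\,d^4x'}{|x-x'|^2}\Big[\tr SN(x)\;\tr S'N(x')+2\,\tr SN(x)S'N(x')\Big].
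\]
This bilinear form is symmetric. It is also non-negative: for $S'=S$, the first term is a Coulomb self-energy, and the second involves the trace of a product of the non-negative matrices $SN(x)S$ and $N(x')$.

The factor 2 is chosen so that $G(Q,S)$ can be evaluated exactly. From (\ref{complete}) and (\ref{derivs}),
\[
v_0w^\dagger f=\tfrac12\Lambda\bar\tau_\mu\partial_\mu f\;.
\]
Placing $S$ between this row and its adjoint, we get
\[
\frac{\pi^2}{2}|v_0|^2\,\tr SN=\frac14\,\Lambda\bar\tau_\mu\,\partial_\mu f\,S\,\partial_\nu f\,\tau_\nu\Lambda^\dagger\;.
\]
The real matrix $\int\partial_\mu fS\partial_\nu f=-\int fS\partial_\mu\partial_\nu f$ is symmetric under $\mu\leftrightarrow\nu$. After integration we may therefore replace $\bar\tau_\mu\tau_\nu$ by $\delta_{\mu\nu}$. Using (\ref{complete}) and (\ref{N}), we find
\[
\int(1-\tr Qf)\,\tr SN=2\int\tr QfSN\;.
\]
Since $f$ is the potential of $N$, and $\int N=1$, this says
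\[
G(Q,S)=\tr S\;.
\]
In particular, $G(Q,Q)=\tr Q$ and $G(Q,1)=k$. The Cauchy-Schwarz inequality for $G$ now gives
\be
\label{Gbound}
G(1,1)\ge\frac{k^2}{\tr Q}\;.
\ee

In terms of the direct and exchange energies
\[
H=\int\tr f\;\tr N,\qquad T=\int\tr fN,
\]
we have $G(1,1)=H+2T$. The quantity $V$ in (\ref{main}) is
\be
\label{V}
V=H-T=\int d^4x\,d^4x'\;\frac{\tr N(x)\,\tr N(x')-\tr N(x)N(x')}{|x-x'|^2}\;.
\ee
The numerator is non-negative, because $N\ge0$, and its integral is $k(k-1)$. Thus $V>0$ whenever $k\ge2$.

\subsection{Three integral identities}

To compare $\cC$ with $G(1,1)$, we need relations between integrals of $f$ and $w$. On columns of $k$ quaternions, we use the inner product
\[
(a,b)=\re a^\dagger fb\;.
\]
The operators
\[
f,\qquad K_\mu=y_\mu f,\qquad P=ww^\dagger f,\qquad R=\re P=tf
\]
are self-adjoint, and the adjoint of $\cK=\tau_\mu K_\mu$ is $\cK^*=\bar\tau_\mu K_\mu$. The last relation in (\ref{complete}), its conjugate and its real part become
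\be
\label{alg}
\cK\cK^*=f-P,\qquad\tau_\mu\bar\tau_\nu K_\nu K_\mu=f-\bar P,\qquad K_\mu K_\mu=f-R,
\ee
where $\bar P=2R-P$.

We will meet the scalars
\[
m_j=(w,f^{j-1}w),\qquad r_j=(w,R^{j-1}w)=\tr R^j,\qquad p=(fw,Rw)\;.
\]
Note that $m_1=r_1=\tr ft$ and $Pw=m_1w$. We also define
\[
\chi=\cK^*w,\qquad h_\mu=(w,K_\mu w)=(\bar\tau_\mu w,\chi)\;.
\]
The last equality holds because $\re w^\dagger Sqw=0$ for real symmetric $S$ and imaginary $q$. For the same reason, the four vectors $\bar\tau_\mu w$ are orthogonal, each with squared norm $m_1$. Bessel's inequality and (\ref{alg}) then give
\be
\label{bessel}
h^2\le m_1(\chi,\chi)=m_1m_2-m_1^3\;.
\ee

The derivative $\nabla_\mu=D_\mu-K_\mu$ preserves our inner product. It acts on operators as $\partial_\mu-[K_\mu,\,\cdot\,]$. From (\ref{derivs}), we find
\begin{align*}
\nabla_\mu w&=-K_\mu w-\cK\bar\tau_\mu w, &
\nabla_\mu K_\nu&=\delta_{\mu\nu}f-\{K_\mu,K_\nu\},\\
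\nabla_\mu f&=-\{K_\mu,f\}, &
\nabla_\mu R&=-\{K_\mu,R\}-\re(\cK\bar\tau_\mu P+P\tau_\mu\cK^*)\;.
\end{align*}
The first of these implies $\partial_\mu m_1=-4h_\mu$.

We contract these equations using the quaternion identities
\[
\tau_\mu q\bar\tau_\mu=4\,\re q,\quad\bar\tau_\mu q\bar\tau_\mu=-2\bar q,\quad\bar\tau_\mu\re(\bar\tau_\mu q)=\bar q,\quad\bar\tau_\mu\re(\tau_\mu q)=q\;.
\]
The second identity gives $\bar\tau_\mu\nabla_\mu w=\chi$. The last two give
\[
\bar\tau_\mu\nabla_\mu R=-\{\cK^*,R\}-\cK^*\bar P-\bar\tau_\mu PK_\mu\;.
\]
Consequently,
\begin{align}
\bar\tau_\mu\nabla_\mu(fw)&=-\cK^*fw,\nonumber\\
\bar\tau_\mu\nabla_\mu(m_1w)&=m_1\chi-4h_\mu\bar\tau_\mu w,\label{table}\\
\bar\tau_\mu\nabla_\mu(Rw)&=-\cK^*(3R-P)w-h_\mu\bar\tau_\mu w\;.\nonumber
\end{align}
The first identity, together with (\ref{alg}), gives
\begin{align}
\tau_\mu\nabla_\mu\chi&=\big(4f-\cK\cK^*-2\tau_\mu\bar\tau_\nu K_\nu K_\mu-4K_\mu K_\mu\big)w\nonumber\\
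&=(8R-P-3f)\,w\;.\label{dchi}
\end{align}

Now, for any column $a$,
\[
\partial_\mu(a,\tau_\mu\chi)=(\bar\tau_\mu\nabla_\mu a,\chi)+(a,\tau_\mu\nabla_\mu\chi)\;.
\]
We take $a=fw$, $m_1w$ and $Rw$ in turn. By (\ref{table}), (\ref{dchi}) and $\cK\chi=(f-m_1)w$, the two terms on the right side are
\begin{align*}
fw:&\quad(m_1m_2-m_3)+(8p-m_1m_2-3m_3),\\
m_1w:&\quad(m_1m_2-m_1^3-4h^2)+(8m_1r_2-m_1^3-3m_1m_2),\\
Rw:&\quad(m_1m_2-m_1^3+3m_1r_2-3p-h^2)+(8r_3-m_1r_2-3p)\;.
\end{align*}
Each line is a total derivative. Writing $\av{\,\cdot\,}=\pi^{-2}\int d^4x$, we conclude that
\begin{align}
\av{m_3}&=2\av p,\label{id1}\\
\av{m_1m_2+2h^2}&=\av{4m_1r_2-m_1^3},\label{id2}\\
6\av p&=\av{m_1m_2-h^2+2m_1r_2-m_1^3+8r_3}\;.\label{id3}
\end{align}

\subsection{The inequality}

By (\ref{N}), we have $\tr N=2m_2/\pi^2$ and $T=2\av{m_3}$. By (\ref{phi}), we have $\phi=\tr f+m_1$, so that
\[
\cC=\frac{1}{4\pi^2}\int(\partial\phi)^2=H+4\av{m_1m_2+h^2}\;.
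\]
Therefore
\[
5\,\cC-4\,G(1,1)-V=\av{20m_1m_2+20h^2-14m_3}\;.
\]
Eliminating $m_3$ by (\ref{id1}) and (\ref{id3}) turns the right side into
\[
\tfrac13\av{46m_1m_2+74h^2-28m_1r_2+14m_1^3-112r_3}\;.
\]
We next use (\ref{id2}) to replace $\frac{40}{3}\av{m_1m_2+2h^2}$. This yields the exact relation
\be
\label{exact}
5\,\cC-4\,G(1,1)-V=2\av{m_1m_2-m_1^3-h^2}+\tfrac43\av{33m_1r_2-5m_1^3-28r_3}\;.
\ee

The first integrand is non-negative by (\ref{bessel}). For the second, recall that $R$ has at most four non-zero eigenvalues, all positive. Let $s_1,s_2,s_3$ be their elementary symmetric polynomials. Then $m_1=s_1$, $r_2=s_1^2-2s_2$ and $r_3=s_1^3-3s_1s_2+3s_3$, so
\[
33m_1r_2-5m_1^3-28r_3=18\,(s_1s_2-6s_3)+24s_3\;.
\]
For four non-negative numbers, Maclaurin's inequalities give $s_1s_2\ge6s_3$. The second integrand is therefore also non-negative.

Combining (\ref{exact}) with (\ref{Gbound}), we have shown that {\it for all ADHM data of charge $k$,}
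\be
\label{Cbound}
\cC\;\ge\;\frac{4k^2}{5\,\tr Q}+\frac V5\;.
\ee
Since $\cZ\ge\frac12\tr Q$, the first inequality in (\ref{main}) follows at once. The second follows from $\frac12\tr Q+4k^2/(5\,\tr Q)\ge\beta k$.

\subsection{Two checks}

For one instanton with $\rho=1$, we have $t=f$. Then $m_j=f^{j+1}$, $r_j=f^{2j}$, $p=f^5$ and $h^2=f^5-f^6$, with $\av{f^j}=1/[(j-1)(j-2)]$. The two sides of (\ref{id1}), (\ref{id2}) and (\ref{id3}) equal $\frac16$, $\frac3{20}$ and $\frac12$ respectively. Also $H=T=\frac13$, so (\ref{Gbound}) and (\ref{Cbound}) are saturated.

For instantons at large separations $d_{ij}$, each zero mode sits on one instanton, and $V\approx\sum_{i\ne j}d_{ij}^{-2}$. Our bound then gives a repulsion of at least one fifth of that between point charges. The two-body force of \cite{ks13} ranges from $\frac15$ to $\frac95$ of the point charge value as the orientation varies. So the coefficient of $V$ in (\ref{main}) cannot be improved either.

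\section{Nuclear matter}

\subsection{The critical chemical potential}

By (\ref{main}), the minimum of $(\cZ+\cC)/k$ over all instantons of all charges is $\beta$, and only a single baryon attains it. This proves (\ref{result}).

For comparison, the fit in \cite{rsvw} is expressed in terms of $\lambda_0=\lambda/3\sqrt3\pi$. It gives $8\pm2$ for the coefficient of $1/\lambda_0$, a number that its authors did not expect to be reliable. Our value for this coefficient is $\sqrt{18/5}\approx1.90$.

We now return to the full functional (\ref{X}). Let $\cX_{in}$ denote $\cX$ with the electric energy at $|x_4|>\ell^{-1/2}$ left out.

Consider a family of configurations labeled by $\lambda$. We say that it has {\it bounded clusters} if there are a constant $N_0$ and radii $L_\lambda\to\infty$ such that $\int e\le N_0$ in every column $|\vec x-\vec a|<L_\lambda$. The radii are in units of $\ell$ and may grow arbitrarily slowly. The total baryon number is unrestricted, and the baryons need not be ordered.

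In appendix A, we prove two statements.
\begin{itemize}
\item[(A)] {\it There is a constant $b>0$ such that, for all large enough $\lambda$, every configuration has $\cX\ge bB$.}
\item[(B)] {\it Every family with bounded clusters has $\cX_{in}\ge(\beta-o(1))B$ as $\lambda\to\infty$.}
\end{itemize}

For an upper bound, take the optimal single instanton in singular gauge and cut it off smoothly at radius $\sigma_0/2\ell$. This gives $\int(e-I)=O(\ell^4)$. Since $W\ge1$, the electric energy is at most its value in flat space. Hence $\cX\le\beta+o(1)$.

Together with (B), this shows that the least energy at $B=1$ is indeed $M_B=M_0+\sqrt{2/15}\,N_c+o(1)$. Together with (A), it gives
\be
\label{window}
\frac{b}{2\sqrt3}\,N_c\;\le\;\mu_c-M_0\;\le\;\sqrt{\frac{2}{15}}\,N_c+o(1)\;.
\ee
Thus $\mu_c/M_0-1$ is of order $1/\lambda$, as inferred numerically in \cite{rsvw}. This conclusion requires no assumption about clusters.

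\subsection{The binding energy per nucleon}

Any state that competes with isolated baryons has bounded $\cX/B$. It then also has $\int e\le B+\ell^2\cX/3=(1+o(1))B$. So a competing nucleus of fixed baryon number automatically has bounded clusters. By (B), its binding energy tends to zero as $\lambda\to\infty$.

For periodic matter, we also need the electric energy left out of $\cX_{in}$. We estimate it in the original units, still assuming that $\cX/B$ is bounded.

The charge at $|\sigma|>\ell^{1/2}$ is at most $\ell\cX$, because $\cX\ge\int x_4^2e$. Let $q_\pm$ be the outward flux of $-W\partial\phi$, per unit volume, through the slices at $\pm\sigma$. For $\sigma>\ell^{1/2}$, the Gauss law (\ref{gauss}) gives
\[
q_++q_-\ge4\pi^2n_B\,(1-o(1))\;.
\]
By the Cauchy-Schwarz inequality, the two slices together contribute at least $(q_++q_-)^2/2W$ to the average of $W(\partial\phi)^2$. We integrate over $\sigma$ using (\ref{W}). The omitted energy per baryon is then at least
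\be
\label{mean}
\gamma\,n_B\,(1-o(1)),\qquad\gamma=\frac{\pi^3N_c^2}{4M_0}=\frac{27\pi^4N_c}{4\lambda}\;.
\ee
Thus {\it any matter with $E/B=M_0+O(\lambda^0)$ has $n_B=O(\lambda)$.} Again, this uses no assumption about clusters.

At such densities the volume per baryon, in units of $\ell^3$, grows at least like $\lambda^{1/2}$. A competing crystal with a fixed lattice shape and a fixed number of baryons per cell therefore has bounded clusters, and (B) applies to it. We conclude that {\it neither nuclei nor such crystals are bound at order $\lambda^0$.} This is consistent with the binding at order $1/\lambda$ found in \cite{bbgk}.

\subsection{Baryon density above the transition}

For matter with bounded clusters, we may add (B) and (\ref{mean}) to obtain
\[
E/B\;\ge\;M_B+\gamma n_B-o(1)\;.
\]
In appendix B, we construct a crystal that attains this bound for any fixed $n_B/\lambda$. This proves (\ref{eos}).

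Minimizing $n_B(E/B-\mu)$ at fixed $\mu-M_B>0$, we find
\be
n_B=\frac{2\lambda}{27\pi^4N_c}\,(\mu-M_B)+o(\lambda)\;.
\ee
A linear law of this kind is familiar from treatments that replace the baryons by a uniform sheet of point charges \cite{rsvw,bll,ksz}. Here it follows from matching upper and lower bounds in the nonabelian theory. Within this class of states, any jump in the density at threshold is $o(\lambda)$, far below the density at which instantons overlap.

\appendix

\section{Fields that are not self-dual}

Here we prove (A) and (B). Let $\xi$ be the integrand of $\cX_{in}$, let $\ball_r$ be a ball of radius $r$, and let $C$ denote constants independent of $\lambda$ and of the configuration.

We use three known facts.
\begin{itemize}
\item If $\int e$ on a ball is below a universal threshold, there is a gauge with $d^*A=0$ and $\|A\|_{H^1}\le C\|F\|_{L^2}$ \cite{u1}.
\item A sequence of fields obeying this condition on all balls of some fixed radius has a subsequence that converges weakly in $H^1_{loc}$, up to local gauge transformations \cite{u1,sed}.
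\item A self-dual field of finite action on $\mathbb{R}^4$ extends to $S^4$ \cite{u2}. It is therefore flat or an ADHM instanton.
\end{itemize}

\head{Two local estimates}
First, we integrate the Gauss law against a cutoff that equals one on $\ball_r$ and vanishes outside $\ball_{2r}$. The gradient of this cutoff has $L^2$ norm of order $r$. For balls within $|x_4|<\ell^{-1/2}$, writing $e=(e-I)+I$ gives
\be
\label{local1}
\int_{\ball_r}e\le\ell^2\int_{\ball_{2r}}\xi+Cr\Big(\int_{\ball_{2r}}\xi\Big)^{1/2}.
\ee

Second, a weak and nearly self-dual field cannot be confined to a thin layer. For each $\theta>0$, there are $\eta>0$ and $0<\delta<\frac12$ with the following property. If $\ball_{2r}$ is centered on $x_4=0$ and $\int_{\ball_{2r}}e\le\eta$, then
\be
\label{local2}
\int_{\ball_r\cap\{|x_4|<\delta r\}}e\le\theta\int_{\ball_{2r}}e+C\int_{\ball_{2r}}(e-I)\;.
\ee

To see this, scale to $r=1$ and use the gauge above. The Sobolev inequality gives $\|A\wedge A\|_2\le C\eta^{1/2}\|F\|_2$. Write $A=A'+A''$, where $A''$ solves $d^*A''=0$ on $\mathbb{R}^4$, with $(dA'')^-$ equal to $(dA)^-$ inside $\ball_2$ and zero outside. By Fourier transform,
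\[
\|\partial A''\|_2\le C\big(\|F^-\|_2+\|A\wedge A\|_2\big)\;.
\]
The remainder $A'$ is harmonic in $\ball_2$, so $|\partial A'|\le C\|F\|_2$ everywhere in $\ball_1$. The integral of $|F|^2$ over the layer is therefore at most $C(\delta+\eta)\|F\|_2^2+C\|F^-\|_2^2$. This proves (\ref{local2}).

\head{Proof of (A)}
Cover the layer $|x_4|<\delta$ by unit balls centered on $x_4=0$, with bounded overlap. On a ball with $m\equiv\int_{\ball_2}e\le\eta$, we use (\ref{local2}).

On a ball with $m>\eta$, let $s=\int_{\ball_4}\xi$. Then (\ref{local1}) gives
\[
m\le s+C\sqrt s\le s+\frac m2+\frac{C^2s}{2\eta},
\]
so $m$ is at most a constant times $s$.

Outside the layer, $e\le\xi/\delta^2$. Summing all contributions, we get $\int e\le C\theta\int e+C_\theta\cX$, where $C_\theta$ depends only on $\theta$. Choosing $\theta$ with $C\theta<1$ proves (A).

\head{Proof of (B)}
Fix a smooth bump function with values in $[0,1]$, supported in the unit ball of $\mathbb{R}^3$. Let $\zeta(\vec x)$ be this function rescaled to radius $L_\lambda/2$ and centered at $\vec a$. Let $\Omega$ be the column $|\vec x-\vec a|<L_\lambda$.

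We claim that for each $\theta>0$, for large enough $\lambda$ and all $\vec a$,
\be
\label{claim}
\int\zeta\,\xi+\theta\int_\Omega(\xi+e)\;\ge\;\beta\int\zeta\,e\;.
\ee
Integrating over $\vec a$ gives $(1+C\theta)\cX_{in}\ge(\beta-C\theta)\int e$, which implies (B).

We prove the claim by a concentration-compactness argument, in the manner of \cite{lions}. Suppose that (\ref{claim}) fails along a sequence $\lambda\to\infty$, and put $m=\int_\Omega e\le N_0$. Then $\int_\Omega\xi\le\beta m/\theta$, and so $\int_\Omega(e-I)=o(m)$.

Take any sequence of centers lying on $x_4=0$ in the support of $\zeta$. By (\ref{local1}), $\int e$ is uniformly small on small balls. A subsequence therefore converges weakly around these centers to a self-dual field on $\mathbb{R}^4$, of some integer charge $k\ge0$.

No energy is lost locally in this limit. Indeed, $e-I\to0$ in $L^1$, while $I$ is the derivative of the Chern-Simons three-form, which converges as a distribution when $A$ converges weakly in $H^1$.

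The field $W\partial\phi$ also has a weak limit in $L^2$, which obeys the flat Gauss law. Among all fields with a given divergence, the electrostatic one has the least energy. Lower semicontinuity and (\ref{main}) then give
\be
\label{lsc}
\liminf_{R\to\infty}\;\liminf_{\lambda\to\infty}\int_{\ball_R}(\xi-\beta e)\;\ge\;\cZ+\cC-\beta k\;\ge\;0\;.
\ee

Now select such sequences of centers one at a time, each with $k\ge1$ and each receding from the earlier ones, passing to subsequences as needed. Since $m\le N_0$, the process stops after at most $N_0$ steps.

For any $r$ and $\eta$, there is then an $R$ with the following property. For large $\lambda$, every center farther than $R-r$ from the selected ones has $\int_{\ball_{2r}}e\le\eta$. Otherwise we could have selected one more sequence.

Consider $\int\zeta e$ outside the balls $\ball_R$ around the selected centers. We cover the layer $|x_4|<\delta r$ by balls of radius $r$ and apply (\ref{local2}), with a new parameter $\theta'$. Beyond the layer, we use $e\le\xi/(\delta r)^2$. The result is at most
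\[
\Big(C\theta'+\frac{\beta}{\theta\,\delta^2r^2}+o(1)\Big)m\;.
\]
Choosing first $\theta'$ small and then $r$ large makes this less than $\theta m/2\beta$. The failure of (\ref{claim}) then requires
\[
\sum_{\rm selected}\int_{\ball_R}\zeta\,(\beta e-\xi)>\frac{\theta m}{2}
\]
for every sufficiently large $R$, once $\lambda$ is large enough.

This is impossible if no center was selected. If one was, then $m\ge1-o(1)$. Since $\zeta$ becomes constant on each ball, we obtain a contradiction with (\ref{lsc}). This proves (B).

\section{A crystal that attains the bound}

Fix $n_B\ell^2$. We place instantons with $\rho^2=\beta$ at the sites $x_j=(d\vec j,0)$, $\vec j\in\mathbb{Z}^3$, where $d=(n_B\ell^3)^{-1/3}\propto\ell^{-1/3}$. We add their singular gauge fields, with alternating orientations as in Skyrme crystals \cite{kleb}:
\[
A^a_\mu=-\bar\eta^a_{\mu\nu}\partial_\nu\Phi_a,\qquad\Phi_a=\sum_{\vec j}(-1)^{j_1+j_2+j_3-j_a}\log\Big(1+\frac{\rho^2}{|x-x_j|^2}\Big).
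\]
Here $\bar\eta$ is the 't Hooft symbol, and there is no sum on $a$. At each site the three signs have product one, so they describe an isospin rotation. The sum for $A$ converges absolutely when $\vec j$ is paired with $-\vec j$.

In the four-dimensional cube of side $d$ around a site, this pairing shows that the other sites contribute $O(r/d^4)$ to $A$, where $r$ is the distance to the site. They contribute $O(d^{-4})$ to $F$. Each term separately is self-dual, so $F^-$ comes only from commutators between different sites, and is $O(d^{-4}/(1+r^2))$.

For $|x_4|>d/2$, we use Poisson summation. The signs remove the constant Fourier mode, so $A=O(d^{-3}e^{-|x_4|/d})$ and $F=O(d^{-4}e^{-|x_4|/d})$. The linear part of $F^-$ is proportional to $\partial^2\Phi_a=O(d^{-3}|x_4|^{-3})$. We may cut the field off at $|\sigma|=\sigma_0/2$ at an exponentially small cost.

Per baryon, the first term of (\ref{X}) is therefore $O(\ell^{-2}d^{-8}\log d)=O(d^{-2}\log d)$, which tends to zero. The second term tends to $\rho^2/2$.

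For the third term, note that $I$ differs from the sum of the individual densities by $O(d^{-4})$ pointwise, and by $O(d^{-4}\log d)$ in $L^1$ per cell. The Green function of (\ref{gauss}) approaches the flat one at distances small compared with $1/\ell$, and decays exponentially beyond. Each instanton thus has self-energy $4/5\rho^2+o(1)$.

The potential due to the other sites is a Riemann sum with mesh $\ell d\to0$ in the original units. It tends to the potential of a uniform sheet, which by (\ref{W}) is $\pi^3n_B\ell^2$ in the present units. Altogether,
\[
\cX/B\to\beta+\pi^3n_B\ell^2,
\]
which is (\ref{eos}).

\end{document}
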